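\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\X}{\mathsf X}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}

\title[Ideals of Coefficients]{Large Projective Dimension via Ideals of Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, over any field and for all values of the parameters, that the ideals of Beder, McCullough, N\'u\~nez-Betancourt, Seceleanu, Snapp and Stone have quotients of depth zero. The proof consists of passing repeatedly to an ideal of coefficients. The same step, read backwards, produces ideals with three generators of degree $d$ whose projective dimension is doubly exponential in $d$.
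\end{abstract}

\maketitle

\section{Introduction}

Fix an arbitrary field $K$. Let $P(N,d)$ be the supremum of $\pd(R/I)$, where $R$ ranges over the polynomial rings over $K$ and $I$ over the proper ideals generated by at most $N$ forms of degree at most $d$. The ideals studied here arose from the following problem.

\begin{qst}[Stillman, {\cite[Problem 3.14]{PS}}]
Is $P(N,d)$ finite for all $N$ and $d$?
\end{qst}

Ananyan and Hochster \cite{AH1} proved that it is, and Caviglia, Liang and Meng \cite{CLM} gave explicit upper bounds. Lower bounds come from examples. McCullough \cite{M11} showed that $P(3,d)\ge d+2$. Beder, McCullough, N\'u\~nez-Betancourt, Seceleanu, Snapp and Stone \cite{B} then introduced the ideals $I=I_{g,(m_1,\dots,m_n)}$. Their main theorem says that $\depth(R/I)=0$, and it implies $P(3,p^2)\ge p^{p-1}$. The later bound $P(3,4p+1)>p^{2p}$ of \cite{M23} also rests on this theorem.

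The proof in \cite{B}, which is the only one we know of, checks directly that every variable multiplies a certain monomial into $I$. It needs an inductive membership lemma, in which the terms of one long generator are compared in pairs through their exponent matrices, in four cases. A second comparison of the same kind handles the remaining variables.

In this note we prove the theorem without these comparisons. We regard the long generator as a form in the first $g$ variables and pass to the ideal of its coefficients. After $n$ such steps only an ideal of variables is left, and one elementary lemma lifts a socle element back through each step. Special cases of the lemma are known and are recalled below. Our contribution is to state it for several forms with arbitrary coefficients, so that it can be iterated, and to recognize the ideals of \cite{B} as the result of such an iteration.

Section~\ref{S2} fixes terminology and describes the closest earlier results. Section~\ref{S3} contains the definition of the ideals and the complete proof. Section~\ref{S4}, which is not needed for that proof, uses the lemma to obtain doubly exponential lower bounds for $P(N,d)$ and ends with a question.

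\section{Preliminaries}\label{S2}

Let $R$ be a polynomial ring in finitely many variables over $K$, and let $I$ be a proper homogeneous ideal. A \emph{socle element} of $R/I$ is an element annihilated by every variable. The ring $R/I$ has depth zero exactly when it has a nonzero socle element. In that case the graded Auslander--Buchsbaum formula
\[
\pd(R/I)+\depth(R/I)=\dim R
\]
(see \cite[Chapter 19]{E}) shows that $\pd(R/I)$ is the number of variables of $R$. Our proofs use no other outside results.

\begin{dfn}
Let $S$ be a commutative ring and let $F_1,\dots,F_N\in S[z_1,\dots,z_g]$. Their \emph{ideal of coefficients} is the ideal of $S$ generated by all the coefficients of all the $F_i$. For $N=0$ it is the zero ideal.
\end{dfn}

We will compare this ideal with $(z_1^e,\dots,z_g^e,F_1,\dots,F_N)$ by means of the monomial $(z_1\cdots z_g)^{e-1}$. This device has been used before in two settings. When the coefficients are distinct variables, it is McCullough's proof of \cite[Theorem 3.3]{M11}. For one form in two variables with arbitrary coefficients, it appears in \cite[Proposition 2.1]{M23}, where it converts a given ideal into a three-generated one. That proposition in turn generalizes \cite[Proposition 5.1]{Choe} and \cite[Proposition 7.1]{CCMPV}. Lemma~\ref{L} below covers both settings, by the same computation.

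\section{A New Proof of Depth Zero}\label{S3}

We begin with the ideals of \cite[Section 3]{B}. The parameters are integers $g\ge2$, $n\ge1$ and $m_1,\dots,m_n$, subject to $m_k\ge2$ for $k\le n-2$, $m_{n-1}\ge1$ (if $n\geq 2$) and $m_n\ge0$. Take a $g\times n$ matrix of variables $\X=(x_{j,k})$, and for $1\le k\le n$ use the following notation.
\begin{itemize}
\item $d_k=m_k+\cdots+m_n+1$, and $d=d_1$.
\item $U_k$ is the set of monomials of degree $m_k$ in the $k$th column of $\X$, with the pure powers $x_{j,k}^{m_k}$ removed when $k<n$.
\item $\mathcal A_k=U_1\times\cdots\times U_k$, and $\X^\A=u_1\cdots u_k$ for $\A=(u_1,\dots,u_k)\in\mathcal A_k$.
\end{itemize}
The set $\mathcal A_0$ consists of the empty tuple $\varnothing$, and $\X^\varnothing=1$. (In \cite{B} a tuple $\A$ is recorded as the exponent matrix of $\X^\A$.) The hypotheses on the parameters make $\mathcal A_k$ nonempty for $k\le n-2$. Put
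\[
R=K[\X,\ y_\B\mid \B\in\mathcal A_n],\qquad
I_{g,(m_1,\dots,m_n)}=(x_{1,1}^d,\dots,x_{g,1}^d,f),
\]
where $f$ is the form of degree $d$ given by
\begin{equation}\label{f}
f=\sum_{k=1}^{n-1}\sum_{\A\in\mathcal A_{k-1}}\sum_{j=1}^g
\X^\A x_{j,k}^{m_k}x_{j,k+1}^{d_{k+1}}
+\sum_{\B\in\mathcal A_n}\X^\B y_\B .
\end{equation}
A small case shows the structure that the proof will use.

\begin{eg}\label{e1}
For $I_{2,(3,1)}$, write $a_j=x_{j,1}$ and $b_j=x_{j,2}$, and number the variables $y_\B$ from $1$ to $4$. The ideal is $(a_1^5,a_2^5,f)$, with
\[
f=a_1^3\,b_1^2+a_2^3\,b_2^2+a_1^2a_2\,(b_1y_1+b_2y_2)+a_1a_2^2\,(b_1y_3+b_2y_4).
\]
As a cubic in $a_1,a_2$, the form $f$ has the ideal of coefficients
\[
(b_1^2,\ b_2^2,\ b_1y_1+b_2y_2,\ b_1y_3+b_2y_4).
\]
This is again generated by pure powers and further forms, now in $b_1,b_2$. The ideal of coefficients of the two further forms is $(y_1,y_2,y_3,y_4)$.
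\end{eg}

\begin{thm}[\cite{B}]\label{Th}
Let $I=I_{g,(m_1,\dots,m_n)}$. The monomial $\prod_{j,k}x_{j,k}^{d_k-1}$ is a nonzero socle element of $R/I$. Hence $\depth(R/I)=0$.
\end{thm}

The proof applies the next lemma once for each column of $\X$.

\begin{lemma}\label{L}
Let $S$ be a polynomial ring over $K$, let $T=S[z_1,\dots,z_g]$ with $g\ge1$, and let $0\le m<e$. Let $F_1,\dots,F_N\in T$, with $N\ge0$, be forms of degree $m$ in the $z_j$, and let $J\subseteq S$ be their ideal of coefficients. Put
\[
L=(z_1^e,\dots,z_g^e,F_1,\dots,F_N),\qquad w=(z_1\cdots z_g)^{e-1}.
\]
If $s$ is a nonzero socle element of $S/J$, then $sw$ is a nonzero socle element of $T/L$.
\end{lemma}

\begin{proof}
Grade $\overline T=T/(z_1^e,\dots,z_g^e)$ by degree in the $z_j$. Its top component, in degree $t=\deg w$, is the free $S$-module $Sw$. The degree $t$ component of $L\overline T$ is spanned over $S$ by the products $vF_i$, where $v$ is a monomial of degree $t-m$ in the $z_j$. In $\overline T$ we have $vF_i=cw$, where $c$ is the coefficient of $w/v$ in $F_i$, and $c=0$ if $v\nmid w$. Since $m<e$, every monomial of degree $m$ divides $w$, so every coefficient of $F_i$ occurs in this way. Therefore
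\[
(T/L)_t=Sw/Jw\cong S/J
\]
as $S$-modules. Thus $sw$ is nonzero and is annihilated by the variables of $S$. It is also annihilated by each $z_j$, because $z_jw\in L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th}]
We write $f$ in nested form. Set $f_\B=y_\B$ for $\B\in\mathcal A_n$. For $k=n,\dots,1$ and $\A\in\mathcal A_{k-1}$, set
\begin{equation}\label{nest}
f_\A=\sum_{j=1}^g x_{j,k}^{m_k}\,x_{j,k+1}^{d_{k+1}}+\sum_{u\in U_k}u\,f_{(\A,u)},
\end{equation}
omitting the first sum when $k=n$. Multiplying out $f_\varnothing$ gives \eqref{f}, so $f_\varnothing=f$.

For $1\le k\le n+1$, let $R_k$ be the polynomial ring over $K$ in the $y_\B$ and the $x_{j,l}$ with $l\ge k$, and let
\[
I_k=(x_{1,k}^{d_k},\dots,x_{g,k}^{d_k})+(f_\A\mid \A\in\mathcal A_{k-1})\subseteq R_k,
\]
omitting the pure powers when $k=n+1$. Then $R_1/I_1=R/I$ and $R_{n+1}/I_{n+1}=K$.

For $k\le n$, equation \eqref{nest} displays the $f_\A$ with $\A\in\mathcal A_{k-1}$ as forms of degree $m_k<d_k$ in the $k$th column, with coefficients in $R_{k+1}$. These coefficients are exactly the listed generators of $I_{k+1}$. (For $k<n$ the powers $x_{j,k+1}^{d_{k+1}}$ do occur, since $\mathcal A_{k-1}$ is nonempty.) By Lemma~\ref{L}, multiplication by $w_k=(x_{1,k}\cdots x_{g,k})^{d_k-1}$ takes nonzero socle elements of $R_{k+1}/I_{k+1}$ to nonzero socle elements of $R_k/I_k$. Starting from $1\in K$, we arrive at the nonzero socle element $w_1\cdots w_n$ of $R/I$.
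\end{proof}

The numerical results of \cite{B} now follow by counting variables, as they do there.

\begin{cor}\label{count}
For $I=I_{g,(m_1,\dots,m_n)}$,
\[
\pd(R/I)=gn+\binom{m_n+g-1}{g-1}\prod_{k=1}^{n-1}\left(\binom{m_k+g-1}{g-1}-g\right).
\]
\end{cor}

\begin{proof}
The right side equals $gn+|U_1|\cdots|U_n|=\dim R$, and $\depth(R/I)=0$.
\end{proof}

\begin{eg}
In Example~\ref{e1} the successive socle elements are $1$, $b_1b_2$ and $a_1^4a_2^4b_1b_2$, and the projective dimension is $8$.
\end{eg}

\begin{cor}
For all $p\ge1$ we have $P(3,p^2)\ge p^{p-1}$ and $P(2p+1,2p+1)\ge p^{2p}$.
\end{cor}

\begin{proof}
For the first bound take $g=2$, $n=p$ and $(m_1,\dots,m_n)=(p+1,\dots,p+1,0)$. Then $d=p^2$, $|U_n|=1$ and $|U_k|=p$ for $k<n$. For the second take $g=2p$, $n=p$ and all $m_k=2$. Then $d=2p+1$ and $|U_k|\ge\binom{2p}{2}\ge p^2$ for all $k$. In both cases apply Corollary~\ref{count}.
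\end{proof}

\section{Examples, Larger Families and a Question}\label{S4}

Lemma~\ref{L} puts no condition on the coefficients, so we may start from any ideal $J$ and build $L$ from it. The ideals of Section~\ref{S3} adjoin the same number of variables at every step. Letting this number vary gives much larger projective dimension.

\begin{eg}\label{cubics}
Let $q\ge1$ and $h=2q^2$. In $S=K[x_i,y_{i,j}\mid 1\le i,j\le h]$, consider McCullough's ideal \cite{M11}
\[
J=\Bigl(x_i^2,\ \sum_{j=1}^h y_{i,j}x_j\ \Bigm|\ 1\le i\le h\Bigr).
\]
Arrange its $4q^2$ generators in a $2q\times2q$ matrix $(c_{i,j})$, and in $T=S[z_1,\dots,z_{2q}]$ put
\[
L=\Bigl(z_i^3,\ \sum_{j=1}^{2q}c_{i,j}z_j\ \Bigm|\ 1\le i\le 2q\Bigr).
\]
Two applications of Lemma~\ref{L} show that $x_1\cdots x_h(z_1\cdots z_{2q})^2$ is a nonzero socle element of $T/L$. So $L$ is generated by $4q$ cubics and $\pd(T/L)=4q^4+2q^2+2q$.
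\end{eg}

Repeating the construction gives the following bounds.

\begin{thm}\label{big}
Over any field,
\[
P(4q,d)\ge 4q^{2^{d-1}}\quad\text{for } q,d\ge1,
\qquad\text{and}\qquad
P(3,d)\ge 4\cdot3^{2^{d-7}}\quad\text{for } d\ge7.
\]
\end{thm}

\begin{proof}
Let $D(N,d)$ be the supremum of $\dim S$ over the polynomial rings $S$ over $K$ that contain an ideal $J$, generated by at most $N$ forms of degree exactly $d$, with $\depth(S/J)=0$. Then $P(N,d)\ge D(N,d)$, and the ideal of all variables shows that $D(N,1)\ge N$. We claim that for all $g,N,m,d\ge1$,
\begin{equation}\label{rec}
D(g+N,\ d+m)\ \ge\ D\Bigl(N\tbinom{m+g-1}{m},\ d\Bigr).
\end{equation}
Take $J\subseteq S$ as in the definition of the right side. After padding with zeros, label its generators $c_{i,u}$, where $1\le i\le N$ and $u$ runs over the monomials of degree $m$ in new variables $z_1,\dots,z_g$. Apply Lemma~\ref{L} with $F_i=\sum_u c_{i,u}u$ and $e=d+m$. The ideal $L$ is generated by at most $g+N$ forms of degree $d+m$, and $\depth(T/L)=0$. Since $\dim T\ge\dim S$, the claim follows.

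With $g=N=2q$ and $m=1$, inequality \eqref{rec} reads $D(4q,d+1)\ge D(4q^2,d)$. Induction on $d$ gives $D(4q,d)\ge4q^{2^{d-1}}$ for all $q$. For $d\geq 7$, the choices $(g,N,m)=(2,1,4)$ and $(3,2,2)$ then give
\[
D(3,d)\ge D(5,d-4)\ge D(12,d-6)\ge4\cdot3^{2^{d-7}}.\qedhere
\]
\end{proof}

For large degrees the second bound exceeds the bound $P(3,4p+1)>p^{2p}$ of \cite{M23}. The first bears on a conjecture of Ananyan and Hochster \cite[Conjecture 11.4]{AH2}. As stated in \cite[Section 1]{GMM}, it predicts that $P(N,d)\le C_dN^d$ for a constant $C_d$ depending only on $d$. Since $2^{d-1}>d$ for $d\ge3$, Theorem~\ref{big} shows that no such constant exists for any $d\ge3$. The conjecture for quadrics is unaffected. We do not know whether the exponent obtained here is the right one.

\begin{qst}
For each $d$, is there a constant $C_d$ such that $P(N,d)\le C_dN^{2^{d-1}}$ for all $N$?
\end{qst}

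\end{document}
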